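\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\SCo}{\mathcal{S}_{Co_H}}

\title{Changes of Variables Preserving Wavelet Coorbit Spaces are Affine}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all measurable changes of variables that preserve the wavelet coorbit spaces of an admissible dilation group $H$. They are the affine maps whose linear part is coorbit compatible with $H$. Neither continuity nor injectivity is assumed, and $H$ is arbitrary.

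A map is in fact affine as soon as its composition operator is bounded on $L^2$ and on a single space $Co(L^{p,q})$ with $0<p\le 2$ and $1/q>1/p+3/2$. Both restrictions are sharp. For $p\le2$ and every other $q$ there are non-affine examples in each dimension, and the statement fails for every $p>2$.
\end{abstract}

\maketitle

\section{Introduction}

Wavelet coorbit spaces measure a function by the decay of its coefficients with respect to the translates and dilates of one wavelet, the dilations being taken from a matrix group $H$ \cite{FG}. Depending on $H$, one obtains homogeneous Besov spaces, their variants of dominating mixed smoothness, shearlet coorbit spaces, and many others. All of them can be described by decompositions of the frequency domain \cite{FV,Vthesis}. This description has led to criteria for two groups to define the same spaces \cite{Vemb,FK}.

F\"uhr and Raisi-Tousi \cite{FR} used these criteria to study symmetries. They call a matrix \emph{coorbit compatible} with $H$ if composition with it preserves all spaces $Co(L^{p,q})$, $0<p,q\le\infty$. Their main result \cite[Theorem 2.28]{FR} characterizes such matrices by a quasi-isometry property, under a hypothesis on the stabilizers of $H$. The coarse geometric method was extended to a wider class of groups in \cite{FvVV}, and compatible matrices enter the classification in dimension two \cite{AFJ}. All of these results concern linear maps.

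For nonlinear maps, two opposite phenomena are known. By the theorem of Beurling and Helson \cite{BH}, only affine maps preserve the Fourier algebra. There are analogues for Fourier--Lebesgue spaces \cite{LO} and modulation spaces \cite{Ok,RSTT}, which for general exponents assume that the map is $C^1$. Besov spaces, in contrast, are locally invariant under all smooth diffeomorphisms; see \cite{BS} for finer results. We know of no earlier answer for general dilation groups.

In this paper we replace the matrix in the theorem of F\"uhr and Raisi-Tousi by an arbitrary measurable map $\Phi:\R^d\to\R^d$. We show that, for every admissible group, the coorbit compatible maps are exactly the affine maps with coorbit compatible linear part. Much less than compatibility suffices. If $f\mapsto f\circ\Phi$ is bounded on $L^2$ and on one space $Co(L^{p,q})$ with $(p,q)$ in
\begin{equation}\label{eq:range}
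 \calR=\Big\{(p,q)~:~0<p\le 2,\ \ \frac1q>\frac1p+\frac32\Big\},
\end{equation}
then $\Phi$ is affine. If also $p<2$, the operator is automatically an automorphism of every space of the scale. The range $\calR$ depends neither on $H$ nor on $d$. For $p\le 2$ it is the exact range in which rigidity holds for all groups, and the condition $p\le2$ cannot be dropped. We do not decide whether a smaller $q$ restores rigidity when $p>2$.

\subsection{Overview of the paper}

Section \ref{sec:def} collects definitions and standard estimates. Section \ref{sec:rigid} proves the rigidity statement, Theorem \ref{thm:rigid}, for maps between the coorbit spaces of two possibly different groups. We first show that the Fourier transform of a transformed wavelet is concentrated on boundedly many ellipsoids. Multiplicativity of the composition operator reduces these to a single ellipsoid. This gives uniform $C^{1,\gamma}$ bounds for rescalings of $\Phi$, and a convexity argument concludes the proof. We borrow two ideas: the relation between determinants and centered ellipsoids used by Gressman \cite{Gr}, and profile decompositions in the style of G\'erard \cite{Ge}.

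Section \ref{sec:main} identifies the linear part and contains the main result, Theorem \ref{thm:main}. The examples in Section \ref{sec:ex} show that $\calR$ is sharp.

\section{Coorbit spaces and changes of variables: Definitions and basic estimates}\label{sec:def}

We write $|E|$ for Lebesgue measure, $B_r$ for the closed ball of radius $r$ about $0$, and $\widehat f(\xi)=\int f(x)e^{-2\pi i\langle x,\xi\rangle}dx$. The \emph{spectrum} of $f$ is the support of $\widehat f$. All ellipsoids are centered at the origin.

\subsection{Admissible groups and coorbit norms}

A closed subgroup $H\le\GL(d,\R)$ is \emph{admissible} if the dual action $(h,\xi)\mapsto h^{-T}\xi$ has an open orbit $\calO$ of full measure with compact stabilizers. No other orbit is then open, so $\calO=\{\xi:\mathfrak h^T\xi=\R^d\}$, where $\mathfrak h$ is the Lie algebra of $H$. Hence $\calO$ is invariant under nonzero scalars, and its complement is a real algebraic set. A \emph{test function} for $H$ is a function $f$ with $\widehat f\in C_c^\infty(\calO)$.

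Fix a covering $Q_j=h_j^{-T}Q$, $j\in J$, of $\calO$ induced by $H$. Here $(h_j)$ is a well-spread family in $H$, and $Q$ is open and relatively compact in $\calO$. We call the $Q_j$ \emph{cells}. Let $(\varphi_j)$ be a subordinate partition of unity such that the functions $\varphi_j\circ h_j^{-T}$ are bounded in $C_c^\infty$, and let $P_j$ be the Fourier multiplier with symbol $\varphi_j$. For $f\in L^2(\R^d)$ and $0<p,q\le\infty$ put
\[
 \|f\|_{p,q}=\Big\|\big(|Q_j|^{\frac1q-\frac12}\,\|P_jf\|_{p}\big)_{j\in J}\Big\|_{\ell^q}\in[0,\infty].
\]
This is equivalent to the quasi-norm of $Co(L^{p,q}(\R^d\rtimes H))$, by \cite{FV} and \cite[Theorem 4.6.3]{Vthesis}, and we use it as the definition.

The following facts are standard. They follow from properness of the dual action and from the convolution and Nikolskii inequalities for band-limited functions; see \cite[Chapters 3, 4]{Vthesis} and \cite[Chapter 1]{Tr}.

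\begin{lemma}\label{lem:std}
Let $K\subset\calO$ and $W\subset H$ be compact. The following statements hold uniformly in $h\in H$.
\begin{enumerate}
\item[(a)] Only boundedly many $h_j$ lie in $hW$. If $Q_j$ meets $h^{-T}K$, then $h^{-1}h_j$ lies in a compact set depending only on $K$.
\item[(b)] If $f\in L^2$ has spectrum in $h^{-T}K$, then $\|P_jf\|_p\lesssim\|f\|_p$ for all $j$.
\item[(c)] If $p\le2$, then $\|P_jf\|_2\lesssim|Q_j|^{\frac1p-\frac12}\|P_jf\|_p$.
\end{enumerate}
\end{lemma}

Parts (a) and (b) give, uniformly in $h\in H$,
\begin{equation}\label{eq:cov}
\begin{aligned}
 \|f\circ h^{-1}\|_{p,q}&\asymp|\det h|^{\frac12+\frac1p-\frac1q}\|f\|_{p,q},\\
 \|f\|_{p,q}&\le C_K\|f\|_p\quad\text{if $f$ has spectrum in $K$.}
\end{aligned}
\end{equation}

\subsection{Compatible changes of variables}

\begin{definition}
A \textbf{change of variables} is a Borel map $\Phi:\R^d\to\R^d$ such that $|\Phi^{-1}(E)|\le C|E|$ for all Borel sets $E$. It is \textbf{coorbit compatible with $H$} if for all $0<p,q\le\infty$ one has
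\[
 \|f\circ\Phi\|_{p,q}\asymp\|f\|_{p,q}\qquad(f\in L^2(\R^d)).
\]
\end{definition}

The measure condition says precisely that $f\mapsto f\circ\Phi$ is bounded on $L^2=Co(L^{2,2})$. We identify maps that agree almost everywhere. The compatible matrices form the group $\SCo$ introduced in \cite{FR}.

\section{Rigidity of changes of variables}\label{sec:rigid}

In this section $H$ and $H'$ are admissible groups in dimension $d$, and primes refer to $H'$. We fix $(p,q)\in\calR$ and a change of variables $\Phi$ such that
\begin{equation}\label{eq:hyp}
 \|f\circ\Phi\|'_{p,q}\le C\|f\|_{p,q}\qquad\text{for all test functions $f$ for $H$.}
\end{equation}
Define $\tau$ by $\frac1\tau=\frac1q-\frac1p+\frac12$. Then $q<p$ and $q\le\tau<\frac12$, and $q<\tau$ if $p<2$.

We also fix a test function $\psi$ with $\widehat\psi\ge0$, $\psi(0)=1$ and spectrum in a closed ball $D\subset\calO$. Then $|\psi(z)|<1$ for $z\ne0$. Since $mD\subset\calO$, all powers $\psi^m$, $m\ge1$, are test functions.

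\subsection{Rescalings}

A \emph{rescaling} of $\Phi$ is a map
\[
 \Theta=h^{-1}\circ\Phi\circ M,\qquad h\in H,\quad M\in\GL(d,\R),\quad|\det M|=|\det h|.
\]
With it we associate the sets $R_j=M^TQ_j'$ and the seminorms
\[
 \mu_j(F)=\Big(\frac1{|R_j|}\int_{R_j}|\widehat F|^2\Big)^{1/2}.
\]
The $R_j$ cover $\R^d$ up to a null set. Each $R_j$ is a linear image of $Q'$, so it lies in an ellipsoid of volume at most $C|R_j|$. Unless stated otherwise, constants do not depend on the rescaling.

\begin{lemma}\label{lem:resc}
Every rescaling satisfies $|\Theta^{-1}(E)|\le C|E|$. If $f$ is a test function with spectrum in a compact set $K\subset\calO$, then
\begin{equation}\label{eq:basic}
 \sum_j\big(|R_j|\,\mu_j(f\circ\Theta)^\tau\big)^{q/\tau}\le C_K\|f\|_p^q .
\end{equation}
\end{lemma}

\begin{proof}
The first claim is clear. With $F=f\circ h^{-1}\circ\Phi$ we have
\[
 |R_j|^{1/\tau}\mu_j(f\circ\Theta)=|\det M|^{\frac1\tau-1}\,|Q_j'|^{\frac1q-\frac1p}\,\|\widehat F\|_{L^2(Q'_j)} .
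\]
By Lemma \ref{lem:std}(a),(c), the $\ell^q$ norm of this sequence is at most a constant times $|\det M|^{\frac1\tau-1}\|F\|'_{p,q}$. By \eqref{eq:hyp} and \eqref{eq:cov}, $\|F\|'_{p,q}\le C_K|\det h|^{1-\frac1\tau}\|f\|_p$.
\end{proof}

For a fixed test function $f$ and $y\in\R^d$ write $F_y(x)=f(\Theta(x)-y)$. Since $\mu_j(F)\le\|F\|_1$ and $q\le\tau<1$, Lemma \ref{lem:resc} gives, uniformly in $\Theta$ and $y$,
\begin{equation}\label{eq:unif}
 \|F_y\|_1+\|F_y\|_\infty\le C,\qquad \sum_j|R_j|\,\mu_j(F_y)^\tau\le C,\qquad\|\widehat{F_y}\|_1\le C .
\end{equation}

\subsection{Concentration on ellipsoids}

\begin{lemma}\label{lem:inverse}
For every $L\ge1$ there is $L'=L'(L,d)$ with the following property. Let $\|F\|_1,\|F\|_\infty\le L$, and let $S$ be star-shaped about $0$ with $|S|\le L$. If $E\subset S$ satisfies $\int_E|\widehat F|\ge1/L$, then some ellipsoid $\calE$ satisfies $|\calE|\le L'$ and $|E\cap\calE|\ge1/L'$.
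\end{lemma}

\begin{proof}
Let $\widehat G=1_E\operatorname{sgn}\widehat F$. Then $\langle F,G\rangle\ge1/L$, so $\|G\|_{2d}\ge L^{-2}$ by H\"older's inequality. Let $w$ be the $d$-fold convolution power of $1_E$. Then $\|w\|_1\le L^d$, $\|w\|_\infty\le L^{d-1}$, and
\[
 L^{-4d}\le\|G^d\|_2^2\le\|w\|_2^2=\int_{E^d}w(\xi_1+\dots+\xi_d)\,d\xi .
\]
Let $I$ be the part of this integral where $|\det(\xi_1,\dots,\xi_d)|>T$. For $t\in[1,2]^d$ substitute $\xi_k=t_k\zeta_k$. As $S$ is star-shaped,
\[
 I\le2^{d^2}\int_{\{\zeta\in S^d:\,|\det\zeta|>2^{-d}T\}}w(t_1\zeta_1+\dots+t_d\zeta_d)\,d\zeta .
\]
The integral of the integrand over $t$ is at most $\|w\|_1/|\det\zeta|$. Averaging over $t$ therefore gives $I\le2^{d^2+d}L^{2d}/T$. So for a suitable $T=T(L,d)$, the set $X=\{\xi\in E^d:|\det\xi|\le T\}$ has measure at least $c(L,d)>0$.

Almost every tuple in $X$ is linearly independent. After a permutation, each $\xi_k$ has the largest distance $r_k$ from $\operatorname{span}(\xi_1,\dots,\xi_{k-1})$ among $\xi_k,\dots,\xi_d$. In the Gram--Schmidt basis, the coordinates of $\xi_d$ are then bounded by $r_1,\dots,r_{d-1}$ and $T/(r_1\cdots r_{d-1})$. Thus $\xi_d$ lies in a centered box of volume $2^dT$ that is determined by $\xi_1,\dots,\xi_{d-1}$. By Fubini's theorem,
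\[
 |X|\le d!\,L^{d-1}\sup_{\mathcal B}|E\cap\mathcal B|,
\]
where $\mathcal B$ runs over such boxes. Each box lies in an ellipsoid of comparable volume.
\end{proof}

\begin{lemma}\label{lem:tight}
For every test function $f$ and every $\delta>0$ there is $N$ with the following property. For each rescaling $\Theta$ there is a union $U$ of at most $N$ ellipsoids of volume at most $N$ such that
\[
 \int_{\R^d\setminus U}|\widehat{F_y}|\le\delta\qquad\text{for all }y\in\R^d .
\]
Moreover, $\Phi$ agrees almost everywhere with a continuous map.
\end{lemma}

\begin{proof}
Let $S_y$ be the union of the $R_j$ with $\mu_j(F_y)\ge\epsilon$. By \eqref{eq:unif},
\[
 \int_{\R^d\setminus S_y}|\widehat{F_y}|\le\sum_{\mu_j(F_y)<\epsilon}|R_j|\,\mu_j(F_y)\le C\epsilon^{1-\tau}\le\delta/2
\]
for a suitable $\epsilon$, which we fix. Replacing each $R_j$ by an enclosing ellipsoid shows that $S_y$ lies in a star-shaped set of measure at most $C\epsilon^{-\tau}$.

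We claim that for all $y_1,\dots,y_n$,
\begin{equation}\label{eq:sublin}
 |S_{y_1}\cup\dots\cup S_{y_n}|\le C\epsilon^{-\tau}n^{q/p}.
\end{equation}
Let $g=\sum_k\pm f(\cdot-y_k)$ with independent random signs. Since $p\le2$,
\[
 \mathbb E\|g\|_p^p\le\int\Big(\sum_k|f(\cdot-y_k)|^2\Big)^{p/2}\le n\|f\|_p^p ,
\]
and hence $\mathbb E\|g\|_p^q\le Cn^{q/p}$. Flipping the $k$-th sign shows that $\mu_j(g\circ\Theta)\ge\mu_j(F_{y_k})$ with probability at least $1/2$. So \eqref{eq:basic} yields $\sum_jt_j^{q/\tau}\le Cn^{q/p}$, where $t_j=|R_j|\max_k\mu_j(F_{y_k})^\tau$. The $t_j$ are bounded by \eqref{eq:unif}, and $q\le\tau$. Hence $\sum_jt_j\le Cn^{q/p}$, which implies \eqref{eq:sublin}.

Suppose that ellipsoids $\calE_1,\dots,\calE_{n-1}$ with union $U$ have been chosen, and that the asserted inequality fails for some $y=y_n$. Apply Lemma \ref{lem:inverse} to $E_n=S_{y_n}\setminus U$. We get $\calE_n$ with $|\calE_n|\le L'$ and $|E_n\cap\calE_n|\ge1/L'$. The sets $E_k\cap\calE_k$ are pairwise disjoint, so $n/L'\le C\epsilon^{-\tau}n^{q/p}$. Since $q<p$, the process stops after boundedly many steps.

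Finally take $\Theta=\Phi$ and $f=\psi$. By what we have proved, the inverse Fourier integrals of the $\widehat{F_y}$ have a common modulus of continuity $\omega$. So there is a set of full measure on which $|F_y(x')-F_y(x)|\le\omega(|x'-x|)$ for all rational $y$, and hence for all $y$. Taking $y=\Phi(x)$ gives $|\psi(\Phi(x')-\Phi(x))-1|\le\omega(|x'-x|)$. As $\psi(z)\to1$ only for $z\to0$, the map $\Phi$ is uniformly continuous on this set.
\end{proof}

From now on $\Phi$ denotes the continuous representative.

\subsection{Reduction to a single ellipsoid}

Put $\osc\Theta=\sup_{|x-x'|\le1}|\Theta(x)-\Theta(x')|$.

\begin{lemma}\label{lem:osc}
There is a constant $C$ such that for every $h\in H$ some rescaling $\Theta_h=h^{-1}\circ\Phi\circ M_h$ satisfies $\osc\Theta_h\le C$.
\end{lemma}

\begin{proof}
Otherwise there are rescalings $\Theta_n$ with
\begin{equation}\label{eq:contra}
 \inf_{M\in\SL(d,\R)}\osc(\Theta_n\circ M)\to\infty .
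\end{equation}
Write $F_{n,y}(x)=\psi(\Theta_n(x)-y)$.

\underline{Step 1: Separating the ellipsoids.}
An ellipsoid of volume at most $N$ lies in a set $M^{-T}B_r$ with $M\in\SL(d,\R)$ and $r=r(N)$. Apply Lemma \ref{lem:tight} to $f=\psi^m$ and $\delta=1/l$, for all $m,l\ge1$. List the resulting matrices as $M_{n,1},M_{n,2},\dots$, reserving for each pair $(m,l)$ a finite block of indices that does not depend on $n$.

Passing to a subsequence, we may assume that each sequence $\|M_{n,l}^{-1}M_{n,k}\|$ is bounded or tends to infinity. Boundedness is an equivalence relation on the indices. We keep one index from each class and renumber; possibly only finitely many remain. With $E_{n,k}(N)=M_{n,k}^{-T}B_N$ and $U_n(N)=\bigcup_{k\le N}E_{n,k}(N)$, we obtain for every $m$
\begin{equation}\label{eq:tightn}
 \delta_m(N):=\sup_{n,y}\int_{\R^d\setminus U_n(N)}|\widehat{F_{n,y}^m}|\longrightarrow0\qquad(N\to\infty).
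\end{equation}
For $k\ne l$, the smallest singular value of $M_{n,k}^TM_{n,l}^{-T}$ tends to $0$. So for fixed $N$, the set $M_{n,k}^TE_{n,l}(N)$ lies in a slab whose width tends to $0$. In particular $|E_{n,k}(N)\cap E_{n,l}(N)|\to0$. Define
\[
 \alpha^N_{n,k}(x,y)=\int_{E_{n,k}(N)}\widehat{F_{n,y}}(\xi)\,e^{2\pi i\langle x,\xi\rangle}d\xi .
\]

\underline{Step 2: At most one ellipsoid contributes at each point.}
Let $x_n,y_n$ be arbitrary. Put $F_n=F_{n,y_n}(x_n+\cdot)$ and $G_{n,k}=F_n\circ M_{n,k}$. Pass to a subsequence such that $F_n(0)\to a$ and $G_{n,k}\to G_k$ weakly in $L^2$ for every $k$.

We first show that $G_{n,k}\to G_k$ in $L^2_{\rm loc}$. For $N\ge k$, split $\widehat{G_{n,k}}$ into its restriction to $B_N$, its restrictions to disjoint subsets of the $M_{n,k}^TE_{n,l}(N)$ with $l\le N$, $l\ne k$, and a remainder. Consider the inverse Fourier transforms of these pieces.
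\begin{itemize}
\item The first converges pointwise and boundedly, by weak convergence.
\item Those of the second kind tend to $0$ in $L^2_{\rm loc}$. Indeed, if $u$ has spectrum in a slab of width $w$, then $\|u\|_\infty^2\le w\|u\|_2^2$ on almost every line normal to the slab. Hence $\|u\|_{L^2(B_r)}^2\le2rw\|u\|_2^2$.
\item The remainder is uniformly bounded by $\delta_1(N)$.
\end{itemize}
So $(G_{n,k})_n$ is Cauchy in $L^2_{\rm loc}$. As $|G_{n,k}|\le1$, it follows that $G_{n,k}^m\to G_k^m$ in $L^2_{\rm loc}$, and weakly in $L^2$, for all $m$.

Let $N'>N$. Consider the sets $E_{n,k}(N')\setminus E_{n,k}(N)$ for $k\le N$, and $E_{n,k}(N')$ for $N<k\le N'$. Up to sets of measure $o(1)$, they are disjoint from each other and from $U_n(N)$. The exceptional sets are negligible because $\widehat{F_n^m}$ is bounded in $L^2$. Use \eqref{eq:tightn} and weak lower semicontinuity of the $L^1$ norm on bounded sets, and then let $N'\to\infty$. This gives
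\begin{equation}\label{eq:tails}
 \sum_{k\le N}\int_{\R^d\setminus B_N}|\widehat{G_k^m}|+\sum_{k>N}\int_{\R^d}|\widehat{G_k^m}|\le\delta_m(N).
\end{equation}
Thus $G_k$ is continuous, the numbers $a_k=G_k(0)$ are absolutely summable, and $\int\widehat{G_k^m}=a_k^m$. On the other hand,
\[
 \Big|F_n(0)^m-\sum_{k\le N}\int_{B_N}\widehat{G_{n,k}^m}\Big|\le\delta_m(N)+o(1).
\]
Letting first $n$ and then $N$ tend to infinity, we get $a^m=\sum_ka_k^m$ for all $m\ge1$. Hence
\[
 \frac{az}{1-az}=\sum_k\frac{a_kz}{1-a_kz}
\]
as meromorphic functions of $z$. Comparing residues shows that at most one $a_k$ is nonzero, and that this one equals $a$. Finally $\alpha^N_{n,k}(x_n,y_n)=\int_{B_N}\widehat{G_{n,k}}$, so \eqref{eq:tails} gives
\begin{equation}\label{eq:alpha}
 \sum_{k\le N}\big|\lim_n\alpha^N_{n,k}(x_n,y_n)-a_k\big|+\sum_{k>N}|a_k|\le\delta_1(N).
\end{equation}

\underline{Step 3: Connectedness.}
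Fix $N$ with $\delta_1(N)<\frac1{10}$, and omit it from the notation. For all large $n$ the following hold.
\begin{enumerate}
\item[(i)] For all $x,y$ and $k\le N$, the number $\alpha_{n,k}(x,y)$ is within $\frac1{10}$ of $0$ or of $F_{n,y}(x)$.
\item[(ii)] For every $x$ there is $k\le N$ such that $\alpha_{n,k}(x,\Theta_n(x))$ is within $\frac1{10}$ of $1$.
\end{enumerate}
Indeed, Step 2 applies along any subsequence, and a sequence of counterexamples would contradict \eqref{eq:alpha}.

The map $y\mapsto F_{n,y}$ is continuous into $L^2$, so $x\mapsto\alpha_{n,k}(x,\Theta_n(x))$ is continuous. By (i), it takes its values in two disjoint discs about $0$ and $1$. As $\R^d$ is connected, a single index $k=k_n$ serves in (ii) for all $x$.

By \eqref{eq:unif},
\[
 |\alpha_{n,k}(x+M_{n,k}z,y)-\alpha_{n,k}(x,y)|\le CN|z|\le\tfrac1{10}
\]
for $|z|\le\epsilon$, where $\epsilon>0$ does not depend on $n$. Take $k=k_n$, $y=\Theta_n(x)$ and $x'=x+M_{n,k}z$. Then $|\alpha_{n,k}(x',y)|\ge\frac8{10}$, so (i) forces $|\psi(\Theta_n(x')-\Theta_n(x))|\ge\frac7{10}$. Therefore $|\Theta_n(x')-\Theta_n(x)|\le C$. Taking $\lceil1/\epsilon\rceil$ such steps bounds $\osc(\Theta_n\circ M_{n,k_n})$, contrary to \eqref{eq:contra}.
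\end{proof}

\subsection{Regularity and conclusion}

\begin{lemma}\label{lem:smooth}
The maps $\Theta_h$ of Lemma \ref{lem:osc} are $C^1$. There are $C,\gamma>0$ such that for all $h,x,x'$,
\[
 \|D\Theta_h(x)\|+\|D\Theta_h(x)^{-1}\|\le C,\qquad\|D\Theta_h(x)-D\Theta_h(x')\|\le C|x-x'|^\gamma .
\]
\end{lemma}

\begin{proof}
Let $\Theta=\Theta_h$ and $F=F_y$, for a fixed test function $f$. Let $I_\nu=\nu+[0,1)^d$ for $\nu\in\Z^d$, and write $\|G\|_{(r)}$ for the $\ell^r$ norm of $(\|G\|_{L^2(I_\nu)})_\nu$. Since $f$ decays rapidly and $\osc\Theta\le C$, for $0<r<1$ we have
\[
 \|F\|_{(r)}^r\le C_r\int(1+|\Theta(x)-y|)^{-d-1}dx\le C_r .
\]
Choose a smooth $0\le\chi\le1$ that equals $1$ on $\{1\le|\xi|\le2\}$ and is supported in $\{\frac12\le|\xi|\le4\}$. For $\lambda\ge1$ put $\widehat G=\chi(\cdot/\lambda)\widehat F$. The associated convolution kernels $k_\lambda$ satisfy $\sum_\nu\|k_\lambda\|_{L^1(I_\nu)}^r\le C_r$, so $\|G\|_{(r)}\le C_r$. By H\"older's inequality for sequences, with $r$ small,
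\begin{equation}\label{eq:holder}
 \|G\|_{(1)}\le C_\theta\|G\|_2^{1-\theta}\qquad\text{for every }0<\theta<1 .
\end{equation}

Let $\mu=\sup_j\mu_j(G)$, which is finite. Since $\mu_j(G)\le\mu_j(F)$, \eqref{eq:unif} gives
\begin{equation}\label{eq:mu}
 \|G\|_2^2\le C\mu^{2-\tau},\qquad\|\widehat G\|_1\le C\mu^{1-\tau}.
\end{equation}
If $\mu_j(G)\ne0$, the ellipsoid enclosing $R_j$ has a semi-axis of length at least $\lambda/2$. Hence $|R_j\cap I_\nu|\le C|R_j|/\lambda$ for all $\nu$. The Plancherel--P\'olya inequality, applied to each $G1_{I_\nu}$, together with the triangle inequality, gives
\[
 \sum_\nu\sup_{I_\nu}|\widehat G|^2\le C\|G\|_{(1)}^2 .
\]
Combining these two facts with \eqref{eq:holder} and \eqref{eq:mu}, we find
\[
 \mu\le C\lambda^{-1/2}\|G\|_{(1)}\le C_\theta\lambda^{-1/2}\mu^{(1-\tau/2)(1-\theta)} .
\]
Thus $\mu\le C_\theta\lambda^{-1/(\tau+2\theta)}$ and $\|\widehat G\|_1\le C_\theta\lambda^{-(1-\tau)/(\tau+2\theta)}$. Because $\tau<\frac12$, we can choose $\theta$ with $(1-\tau)/(\tau+2\theta)>1$. Summing over dyadic $\lambda$ gives $\int(1+|\xi|)^{1+\gamma}|\widehat F|\le C$ for some $0<\gamma<1$. So $F_y$ is bounded in $C^{1,\gamma}(\R^d)$, uniformly in $h$ and $y$.

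Apply this to the test functions $\psi(z)$ and $\psi_i(z)=z_i\psi(z)$, with $y=\Theta(x_0)$. On a ball of fixed radius about $x_0$ we have $|\psi(\Theta-y)|\ge\frac12$, and there
\[
 \Theta_i-y_i=\psi_i(\Theta-y)/\psi(\Theta-y).
\]
This proves the bound on $D\Theta$ and the H\"older estimate. Finally, Lemma \ref{lem:resc} gives $|B_r|\le C|\Theta(x+B_r)|$. Letting $r\to0$ yields $|\det D\Theta(x)|\ge1/C$, which bounds the inverse.
\end{proof}

\begin{theorem}\label{thm:rigid}
Let $H,H'\le\GL(d,\R)$ be admissible and $(p,q)\in\calR$. Every change of variables $\Phi$ satisfying \eqref{eq:hyp} has the form $\Phi(x)=Ax+b$ with $A\in\GL(d,\R)$ and $b\in\R^d$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:smooth}, $\Phi$ is $C^1$ and $A=D\Phi(0)$ is invertible. Put $\Psi=\Phi\circ A^{-1}$. Then $h^{-1}\circ\Psi\circ h=\Theta_h\circ D\Theta_h(0)^{-1}$. So for all $h\in H$ and $x,z\in\R^d$,
\begin{equation}\label{eq:Psi}
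 \|h^{-1}D\Psi(x)h\|\le C,\qquad\|h^{-1}(D\Psi(x+hz)-D\Psi(x))h\|\le C|z|^\gamma .
\end{equation}
Consider the vector space of matrices $X$ with $\sup_{h\in H}\|h^{-1}Xh\|<\infty$. On it this supremum is a conjugation invariant norm, equivalent to $\|\cdot\|$. Hence $\|X\|\le C\|h^{-1}Xh\|$ on this space, and \eqref{eq:Psi} implies
\begin{equation}\label{eq:period}
 \|D\Psi(x+hz)-D\Psi(x)\|\le C|z|^\gamma\qquad(h\in H).
\end{equation}

Let $\nu$ be the gauge of the convex hull of $HB_1$. It is an $H$-invariant seminorm. Its kernel $V$ is therefore $H$-invariant, and $\nu\asymp\operatorname{dist}(\cdot,V)$. Let $v\in V$ and $\epsilon>0$. By Carath\'eodory's theorem, $v=\sum_{k=1}^{d+1}g_kz_k$ with $g_k\in H$ and $|z_k|\le\epsilon$. So \eqref{eq:period} gives $D\Psi(x+v)=D\Psi(x)$. Consequently $\Psi(x+v)-\Psi(x)$ does not depend on $x$, and hence neither does $D\Psi(x)v$.

Fix $x$ and let $X=D\Psi(x)-D\Psi(0)$. The matrices $h^{-1}Xh$ are bounded and vanish on $V$. So for $w\in\R^d$,
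\[
 |h^{-1}Xw|\le C\operatorname{dist}(h^{-1}w,V)\le C\nu(w)\qquad(h\in H).
\]
For $\xi_0\in\calO$ we have $\langle Xw,h^{-T}\xi_0\rangle=\langle h^{-1}Xw,\xi_0\rangle$. Thus the linear functional $\langle Xw,\cdot\rangle$ is bounded on the dense set $\calO$, and $Xw=0$. So $D\Psi$ is constant.
\end{proof}

\section{Characterizing coorbit compatible changes of variables}\label{sec:main}

We now take $H'=H$ and study the linear part. The proof of \eqref{eq:count} below uses widely separated translates, as do the necessary conditions for embeddings in \cite{Vemb}.

\begin{lemma}\label{lem:orbit}
Let $(p,q)\in\calR$ and $A\in\GL(d,\R)$, and assume that $\|f\circ A\|_{p,q}\le C\|f\|_{p,q}$ for all test functions. Then $A^T\calO=\calO$. Moreover, with $\beta=(1-q/2)/(1-q/p)>0$,
\begin{equation}\label{eq:count}
 \sum_{j:\,Q_j\cap A^TQ_i\ne\emptyset}|Q_j|^\beta\le C|Q_i|^\beta\qquad(i\in J).
\end{equation}
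\end{lemma}

\begin{proof}
Take finitely many indices $j$ from the sum. Choose test functions $f_j$ with spectrum in $Q_i\cap A^{-T}Q_j$ and $\|f_j\|_p^p=|Q_j|^\beta$. Put $f=\sum_jf_j(\cdot-y_j)$, and let the mutual distances of the $y_j$ tend to infinity. Then $\|f\|_p^p\to\sum_j|Q_j|^\beta$.

Let $P_j^*$ be the sum of the $P_k$ with $Q_k\cap Q_j\neq\emptyset$. It fixes $f_j\circ A$, so $\lim\|P_j^*(f\circ A)\|_p\ge\|f_j\circ A\|_p$. The assumption and \eqref{eq:cov} now give
\[
 \sum_j|Q_j|^\beta=\sum_j|Q_j|^{1-q/2}\|f_j\|_p^q\le C|Q_i|^{1-q/2}\Big(\sum_j|Q_j|^\beta\Big)^{q/p},
\]
and \eqref{eq:count} follows.

Let $Z=\R^d\setminus\calO$. Let $Z_0$ be the set of points every neighborhood of which meets cells of arbitrarily small volume. Let $Z_\infty$ be the set of points every neighborhood $U$ of which satisfies $\sum_{Q_j\cap U\ne\emptyset}|Q_j|^\beta=\infty$. A point lies in $Z$ exactly if each of its neighborhoods meets infinitely many cells. Hence $Z=Z_0\cup Z_\infty$.

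Since $\calO$ is dense, every nonempty open set meets a cell. So \eqref{eq:count} implies $A^TZ_0\subset Z_0$ and $A^{-T}Z_\infty\subset Z_\infty$. These inclusions pass to the real Zariski closures. There they are equalities, because descending chains of algebraic sets stabilize. As $Z$ is algebraic, it is the union of the two closures. Therefore $A^TZ=Z$.
\end{proof}

The following theorem is our main result. For matrices, condition (e) is a group-theoretic form of the weak equivalence of coverings on which \cite{FR} is based.

\begin{theorem}\label{thm:main}
Let $H\le\GL(d,\R)$ be admissible, and let $\Phi$ be a change of variables. The following are equivalent:
\begin{enumerate}
\item[(a)] $\Phi$ is coorbit compatible with $H$.
\item[(b)] For one pair $(p,q)\in\calR$, one has $\|f\circ\Phi\|_{p,q}\asymp\|f\|_{p,q}$ on $L^2$.
\item[(c)] For one pair $(p,q)\in\calR$ with $p<2$, one has $\|f\circ\Phi\|_{p,q}\lesssim\|f\|_{p,q}$ for all test functions.
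\item[(d)] $\Phi(x)=Ax+b$ with $A\in\SCo$ and $b\in\R^d$.
\item[(e)] $\Phi(x)=Ax+b$ with $A$ invertible, $A^T\calO=\calO$, and $A^{-1}H\subset H\calK$ for some compact set $\calK\subset\GL(d,\R)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Translations preserve all norms, so (d) implies (a). Clearly (a) implies (b) and (c).

\underline{Proof of (b) $\Rightarrow$ (e) and (c) $\Rightarrow$ (e):}
By Theorem \ref{thm:rigid}, $\Phi(x)=Ax+b$, and we may assume $b=0$. Lemma \ref{lem:orbit} gives $A^T\calO=\calO$. Let $c=|\det A|^{1/d}$. For $h\in H$ use the rescaling with $M=cA^{-1}h$. Then
\[
 \Theta=c\cdot{\rm id},\qquad R_j=c\,(h_j^{-1}A^{-1}h)^TQ .
\]
The function $F=\psi(c\,\cdot)$ has spectrum in $cD$. Put $s_j=|R_j|\mu_j(F)$, so that $\sum_js_j\ge\|\widehat F\|_1=1$. We claim that $\sup_js_j$ is bounded below, uniformly in $h$.

In case (c), \eqref{eq:basic} and $\mu_j(F)\le C$ give $\sum_js_j^{q/\tau}\le C$ with $q/\tau<1$, and the claim follows. In case (b), \eqref{eq:count} also holds for $A^{-1}$. Hence $|Q_i|\asymp|Q_j|$ whenever $A^TQ_i$ meets $Q_j$, and the sum in \eqref{eq:count} has boundedly many terms. So only boundedly many $Q_j$ meet $A^Th^{-T}D$. Thus only boundedly many $s_j$ are nonzero, and the claim follows again.

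Choose $j$ with $s_j\gtrsim1$. By \eqref{eq:unif}, $s_j\lesssim\mu_j(F)^{1-\tau}$. Hence $\mu_j(F)\gtrsim1$, $|R_j|\lesssim1$, and
\[
 |R_j\cap cD|\gtrsim|R_j|\mu_j(F)^2\gtrsim1 .
\]
The last inequality bounds the singular values of $h_j^{-1}A^{-1}h$ from below. The volume bound then bounds them from above. So $A^{-1}h\in h_j\calK$ for a fixed compact set $\calK$.

\underline{Proof of (e) $\Rightarrow$ (d):}
The matrices whose transposes preserve $\calO$ form a closed group containing $A$ and $H$. We may therefore assume that $\calK$ lies in this group. Then $K=\calK^{-T}\overline Q$ is a compact subset of $\calO$. Writing $A^{-1}h_i\in g_i\calK$ with $g_i\in H$, we get $A^TQ_i\subset g_i^{-T}K$.

Write $i\sim j$ if $A^TQ_i$ meets $Q_j$. By Lemma \ref{lem:std}(a), each $i$ is related to boundedly many $j$, and $h_j^{-1}A^{-1}h_i$ lies in a fixed compact subset of $\GL(d,\R)$ whenever $i\sim j$. It follows that $|Q_i|\asymp|Q_j|$ for $i\sim j$, and that each $j$ is related to boundedly many $i$. Lemma \ref{lem:std}(b) gives
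\[
 \|P_j(f\circ A)\|_p\lesssim\sum_{i\sim j}\|P_if\|_p .
\]
Hence $\|f\circ A\|_{p,q}\lesssim\|f\|_{p,q}$ for all $0<p,q\le\infty$.

Every $j$ is related to some $i$, so $Ah_j\in H\calK'$ for a fixed compact set $\calK'$. Since $(h_j)$ is well-spread, $A^{-1}$ also satisfies (e). This gives the reverse inequality.
\end{proof}

\begin{corollary}
Let $H,H'\le\GL(d,\R)$ be admissible.
\begin{enumerate}
\item[(a)] The changes of variables compatible with $H$ form the group $\R^d\rtimes\SCo$. If $H$ is a shearlet dilation group, this is $\R^d\rtimes N_H$, where $N_H$ is the normalizer of $H$ in $\GL(d,\R)$.
\item[(b)] There is a change of variables with $\|f\circ\Phi\|'_{p,q}\asymp\|f\|_{p,q}$ for all $p,q$ if and only if $H'$ has the same coorbit norms, up to equivalence, as a conjugate of $H$.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (a) follows from Theorem \ref{thm:main} and the equality $\SCo=N_H$ for shearlet dilation groups, proved in \cite[Section 4]{FR}. Part (b) follows from Theorem \ref{thm:rigid}, since $f\mapsto f\circ A$ carries the coorbit norms of $H$ to those of $A^{-1}HA$.
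\end{proof}

\section{Sharpness of the exponents: Examples}\label{sec:ex}

Fix a nonzero real-valued $\rho\in C_c^\infty(\R)$ with $|\rho'|\le\frac12$. Let $\chi$ be a smooth even function supported in $\{\frac12\le|\xi|\le2\}$ with $\sum_j\chi(2^{-j}\xi)=1$ for $\xi\ne0$. Let $\Delta_j$ be the Fourier multiplier on $\R$ with symbol $\chi(2^{-j}\cdot)$.

\subsection*{The diagonal group}

\begin{proposition}
Let $H$ be the group of invertible diagonal $d\times d$ matrices. If $0<p\le2$, $0<q\le\infty$ and $(p,q)\notin\calR$, then there is a non-affine change of variables with $\|f\circ\Phi\|_{p,q}\lesssim\|f\|_{p,q}$ on $L^2$.
\end{proposition}

\begin{proof}
Put $s=\frac1q-\frac12$ and $r=\min(1,p)$. Then $s\le1+\frac1p$, and $\|f\|_{p,q}$ is equivalent to the $\ell^q(\Z^d)$ norm of
\[
 2^{s(j_1+\dots+j_d)}\|(\Delta_{j_1}\otimes\dots\otimes\Delta_{j_d})f\|_p .
\]
We take $\Phi(x)=(\phi(x_1),x_2,\dots,x_d)$. Let $c_{ij}$ be the best constant in $\|\Delta_j(f\circ\phi)\|_p\le c_{ij}\|f\|_p$, for $f\in L^2(\R)$ with spectrum in $\{2^{i-1}\le|\xi|\le2^{i+1}\}$. By Fubini's theorem and the $r$-triangle inequality, either of the following conditions suffices:
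\begin{enumerate}
\item[(A)] $q\le r$ and $\sup_i\sum_j(2^{(j-i)s}c_{ij})^q<\infty$;
\item[(B)] $2^{(j-i)s}c_{ij}\lesssim2^{-\epsilon|i-j|}$ for some $\epsilon>0$.
\end{enumerate}

\underline{The case $\frac1p\le s\le1+\frac1p$.}
Here $q\le r$. Let $\phi(x)=x+\rho(x)$ and fix $k>s$. Put $b_m=2^{-mk}$ for $m\ge0$ and $b_m=2^{-m(1/r-1)}$ for $m<0$. Suppose that $u=\sum_n\lambda_na_n(2^lx-n)$, with the $a_n$ in a bounded subset of $C_c^\infty(\R)$. Estimating each $\Delta_ja_n$ gives the standard bound
\[
 \|\Delta_ju\|_p\lesssim b_{j-l}\,2^{-l/p}\|\lambda\|_{\ell^p}.
\]
For $i\ge0$, the chain rule and the Plancherel--P\'olya inequality show that $f\circ\phi$ has this form with $l=i$ and $\|\lambda\|_{\ell^p}\lesssim2^{i/p}\|f\|_p$. For $i<0$, the function $f\circ\phi-f$ is supported in the support of $\rho$, and $\|f^{(m)}\|_\infty\lesssim2^{i(m+1/p)}\|f\|_p$. So it has this form with $l=0$ and $\|\lambda\|_{\ell^p}\lesssim2^{i(1+1/p)}\|f\|_p$. Thus
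\[
 c_{ij}\lesssim b_{j-i}+1_{\{i<0\}}\,2^{i(1+1/p)}b_j .
\]
Since $\frac1r-1<s<k$ and $s\le1+\frac1p$, condition (A) holds.

\underline{The case $s<\frac1p$.}
Let $\phi(x)=x-1/x$ be Boole's measure preserving transformation. Define
\[
 U(g_0,g_1)=g_0\circ\phi+x^{-1}\,g_1\circ\phi .
\]
The two preimages $x_\pm$ of a point satisfy $x_+x_-=-1$. So the vectors $\phi'(x_\pm)^{-1/2}(1,1/x_\pm)$ are orthonormal, and $U:L^2\oplus L^2\to L^2$ is unitary. Testing on Cauchy kernels shows that $U$ maps $H^2_\pm\oplus H^2_\pm$ into $H^2_\pm$, where $H^2_\pm$ are the Hardy spaces of the two half-planes. Hence, if $\Pi$ is the projection onto $H_+^2$, the commutator $[\Pi,f\circ\phi]$ is unitarily equivalent to $[\Pi,f]\oplus[\Pi,f]$.

By the theorem of Peller and Semmes \cite[Chapter 6]{Pe}, for $0<p<\infty$ the Schatten $p$-quasi-norm of $[\Pi,f]$ is equivalent to $(\sum_j2^j\|\Delta_jf\|_p^p)^{1/p}$. Therefore $c_{ij}\lesssim2^{(i-j)/p}$.

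If $g\in H^2_+$ and $a>0$, then composing $e^{2\pi iax}g$ with $\phi$ gives $e^{2\pi iax}e^{-2\pi ia/x}\,g\circ\phi$. This again has spectrum in $[a,\infty)$, since $e^{-2\pi ia/z}$ is bounded in the upper half-plane. The same argument applies to negative frequencies. So $c_{ij}=0$ for $j<i-2$, and (B) holds.
\end{proof}

\subsection*{A shearlet group}

For $p>2$, the pair $(p,\frac12)$ satisfies $\frac1q>\frac1p+\frac32$. So the next example shows that the condition $p\le2$ in \eqref{eq:range} cannot be dropped.

\begin{proposition}
Let $H=\big\{\big(\begin{smallmatrix}a&b\\0&a\end{smallmatrix}\big):a\ne0,\ b\in\R\big\}$ and $\Phi(x)=(x_1+\rho(x_2),x_2)$. Then $\|f\circ\Phi\|_{p,1/2}\asymp\|f\|_{p,1/2}$ on $L^2(\R^2)$, for all $1\le p\le\infty$.
\end{proposition}

\begin{proof}
Replacing $\rho$ by $-\rho$ inverts $\Phi$, so the upper bound suffices. We have
\[
 h^{-1}\Phi(hx)=(x_1+a^{-1}\rho(ax_2),x_2).
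\]
Let $f$ have spectrum in $\overline Q$, and let $F$ be its composition with this map. By \eqref{eq:cov} and subadditivity of $\|\cdot\|_{p,1/2}^{1/2}$, it is enough to show $\|F\|_{p,1/2}\lesssim\|f\|_p$ uniformly in $a$.

Use the partition of unity $\chi(2^{-j}\xi_1)\,\eta(\xi_2/\xi_1-n)$, $j,n\in\Z$, with $\eta$ supported in $[-1,1]$. Composition does not enlarge the spectrum in $\xi_1$. So only boundedly many $j$ contribute, and we fix one of them. For $k=0$, and also for $k=3$ when $|n|\ge2$, we can write
\[
 P_nu=(1+|n|)^{-k}\,\kappa_{n,k}*\partial_2^ku .
\]
Here $\kappa_{n,k}$ is obtained from a bounded family of Schwartz functions by the shear $x\mapsto(x_1+nx_2,x_2)$. These kernels are therefore bounded in $L^1$ and in $L^p_{x_2}(L^1_{x_1})$.

For $|a|\le1$, the chain rule and Bernstein's inequality give $\|\partial_2^kF\|_p\lesssim\|f\|_p$. Hence $\|P_nF\|_p\lesssim(1+|n|)^{-3}\|f\|_p$, which suffices.

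For $|a|>1$, the function $u=F-f$ is supported in $\{|x_2|\le C/|a|\}$, and $\|\partial_2^ku(\cdot,x_2)\|_p\lesssim|a|^{k-1}\|f\|_p$. Minkowski's inequality gives
\[
 \|P_nu\|_p\lesssim|a|^{-2}(1+|n|/|a|)^{-3}\|f\|_p .
\]
So $\sum_n\|P_nu\|_p^{1/2}\lesssim\|f\|_p^{1/2}$.
\end{proof}

\begin{remark}
It remains open whether Theorem \ref{thm:rigid} holds for $p>2$ and $q<\frac12$. Our proof does not reach this case, because Lemma \ref{lem:resc} rests on Nikolskii's inequality from $L^p$ to $L^2$.
\end{remark}

\end{document}
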